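\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ptl}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large Lorentz-covariant ultradistributions, hyperfunctions, and analytic
functionals of several vector variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

Soloviev proved that the Lorentz-covariant functionals of class
$S^{\prime\beta}$, $\beta\ge0$, in one four-vector decompose into polynomial
covariants with invariant coefficients of the same class. We settle the
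corresponding problem for $n$ vectors in $d$-dimensional space--time. For every
$\beta\ge0$, the decomposition theorem holds if and only if $n=1$ or
$n\ge d-1$. In four dimensions, it thus holds for any number of vectors except
two. In the exceptional range, it remains true for even functionals, for
functionals satisfying the spectral condition, and for tempered distributions.
In particular, it applies to all vacuum expectation values of nonlocal quantum
fields defined on $S^\beta$.

\section{Introduction}

This paper concerns the representation
\begin{equation}
w(x)=\sum_iQ_i(x)v_i(x),\qquad x=(x_1,\dots,x_n)\in(\R^d)^n,
\label{main}
\end{equation}
of a Lorentz-covariant generalized function through finitely many polynomial
covariants $Q_i$ and invariant generalized functions $v_i$. In quantum field
theory, it reduces correlation functions with spin to scalar amplitudes.

For one vector, the invariant distributions were described by
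Meth\'ee~\cite{Me}, and \eqref{main} is classical for tempered
distributions~\cite{OT},~\cite{BLOT}. Soloviev (Theorem~9 in~\cite{So})
proved~\eqref{main} for $n=1$, $d=4$ in all the Gelfand--Shilov classes
$S^{\prime\beta}$. These consist of ultradistributions for $\beta>1$, of
hyperfunctions for $\beta=1$, and of analytic functionals for $0\le\beta<1$.
His proof uses the fact that the components of the covariant generate an ideal
of finite codimension. This is no longer the case for several vectors.

For several vectors, Hepp~\cite{He} treated holomorphic covariant functions.
Oksak~\cite{Ok} and Saidi~\cite{Sa} proved the analogue of~\eqref{main} for
distributions and compact groups. Zinoviev~\cite{Z1},~\cite{Z2} described
invariant and covariant tempered distributions under timelike restrictions on
the support. Bouaziz~\cite{Bo} raised the same factorization question for
reductive Lie algebras and answered it for $\mathfrak{sl}(2,\R)$, which is the
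case $n=1$, $d=3$.

Our main result, Theorem~4, states that \eqref{main} holds throughout
$S^{\prime\beta}$ exactly when $n=1$ or $n\ge d-1$. It also holds for all $n$
and $d$ if $w$ is even or satisfies the spectral condition. Theorem~5
establishes \eqref{main} for all covariant tempered distributions. The failure
for $2\le n\le d-2$ is therefore peculiar to highly singular functionals.

Section~2 fixes the notation and recalls the action of the metaplectic group
that commutes with the Lorentz group. In Sec.~3, we show that three explicit
invariant functions generate all covariant tempered distributions. The model
for this step is the Kudla--Rallis theorem~\cite{KR} on $O(p,q)$-invariant
distributions. In Sec.~4, we solve the problem with a Gaussian weight depending
on a complex matrix. In Sec.~5, analyticity in this matrix gives control of
supports in momentum space, which allows treating all $\beta$ at once.
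Section~6 contains the counterexample, and Sec.~7 deals with tempered
distributions.

\section{Covariant functionals and the Gram matrix}

Let $V=\R^d$, $d\ge2$, with the form
$\langle p,q\rangle=-p^0q^0+\mathbf p\mathbf q$, so that timelike vectors have
negative square. Let $\overline V_\pm$ be the closed light cones and
$\overline V$ their union. We put $X=V^n$, $L_+=SO(V)$, and $G=L_+^\uparrow$.
Throughout, $E$ is a finite-dimensional rational representation of $SO(d,\C)$.
For $d\ge3$, every continuous finite-dimensional complex representation of $G$
is of this kind. An $E$-valued functional $w$ is \emph{covariant} if
$w(gx)=gw(x)$ for $g\in G$, and it is \emph{even} if this holds for all
$g\in L_+$. We fix a finite set of homogeneous generators $Q_i$ of the module
of polynomial covariants over the polynomial invariants.

The Fourier transform of $S^\beta$ is the space $S_\beta$. Here
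$S_0=C_c^\infty$. For $\beta>0$, a distribution belongs to $S'_\beta$ if and
only if, for each $B>0$, it is continuous in one of the norms
\[
\|f\|_{B,N}=\max_{|\gamma|\le N}\sup_p|\ptl^\gamma f(p)|
\exp\bigl(|p/B|^{1/\beta}\bigr),\qquad N=0,1,\dots
\]
(see~\cite{So}). In momentum space, \eqref{main} takes the form
\begin{equation}
u=\sum_iQ_i(\ptl)v_i,
\label{mom}
\end{equation}
where $\ptl_j$ is the gradient in $p_j$ with respect to
$\langle\,,\rangle$. To obtain~\eqref{mom}, it suffices to write each component
of $u$ as a finite sum $\sum P_\alpha(\ptl)v_\alpha$ with arbitrary polynomials
$P_\alpha$ and invariant $v_\alpha$. Indeed, by complete reducibility, the
resulting $E$-valued polynomials can be replaced by their covariant parts. We
call this step \emph{projection}. It applies equally to any commuting vector
operators in place of the $\ptl_j$.

Let $\Sym$ be the space of real symmetric $n\times n$ matrices, ordered by
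positive semidefiniteness. We define the Gram matrix and the matrix gradient
$\nabla$ by
\[
T_{jl}(p)=\tfrac12\langle p_j,p_l\rangle,\qquad
d\varphi=\tr(\nabla\varphi\,dT).
\]
Then
\begin{equation}
\ptl_j\,\varphi(T)=\sum_lp_l\,(\nabla_{jl}\varphi)(T).
\label{chain}
\end{equation}
We regard $p$ as a $d\times n$ matrix, which defines $pe\in V$ for
$e\in\R^n$ and $pa\in X$ for $a\in GL(n,\R)$.

The following lemma extends the argument of Theorem~8 in~\cite{So}. A general
result of this type appears in~\cite{AG}.

\medskip
{\bf Lemma 1.}
{\it For $\chi\in C_c^\infty(\Sym)$, there is a continuous linear map $J$ from
the Schwartz space $S(X,E^*)$ to the smooth functions supported in a fixed ball
such that $(\chi(T)u,f)=(u,Jf)$ for all covariant distributions $u$. In
particular, $\chi(T)u$ is tempered. If $u$ is continuous, then $\chi(T)u$ is
polynomially bounded.}

{\bf Proof.}
We claim that each $p$ with $T(p)\in\supp\chi$ is taken into a fixed ball by
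some $g\in G$ with $\|g\|\le C(1+|p|)$. Using a substitution $a\in O(n)$, we
can assume that $p_j^0=0$ for $j\ge2$. These vectors are then bounded. After a
rotation, $p_1=(x,y,0,\dots,0)$, and the numbers $x^2-y^2$ and $yp_j^1$,
$j\ge2$, are bounded. If $|x|$ is large, we apply the boost in the $(0,1)$
plane that contracts the larger of $|x\pm y|$ to~$1$. This proves the claim
and the last assertion of the lemma.

Now take a partition of unity $\psi_\alpha$ near $T^{-1}(\supp\chi)$,
subordinate to balls of radius $(1+|p^{(\alpha)}|)^{-1}$ about points
$p^{(\alpha)}$ of this set. It can be chosen with polynomial bounds on the
derivatives and on the number of balls. With the corresponding $g_\alpha$, put
$Jf=\sum_\alpha g_\alpha\cdot(\psi_\alpha\chi(T)f)$. Since $f$ decreases
rapidly, the series converges with all derivatives. Lemma~1 is proved.

\medskip
Let $\W$ be the algebra of differential operators on $X$ with polynomial
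coefficients, and put $\square_{jl}=\frac12\langle\ptl_j,\ptl_l\rangle$. The
metaplectic group $\cL=Mp(2n,\R)$ acts on $S(X)$ by the Weil representation
and on $S'(X)$ contragrediently. Up to scalar factors, these actions are
generated by the operators $e^{i\tr bT}$ and $e^{i\tr b\square}$, $b\in\Sym$,
and by the substitutions $p\to pa$. They commute with $O(V)$. Conjugation by
$\cL$ transforms the operators $p_j$, $i\ptl_j$ by real symplectic matrices.
We let $K$ be the maximal compact subgroup of $\cL$ covering $U(n)$.

Let $\M_E$ be the space of covariant tempered distributions, and put
$\Theta_E=S(X,E^*)/\M_E^\perp$. This is a smooth Fr\'echet representation of
$\cL$ of moderate growth. We use two known results.

(A) The representation $\Theta_E$ is a finite direct sum of admissible
representations of finite length, each having an infinitesimal character. This
is Howe's theorem~\cite{Ho} on maximal isotypic quotients, applied to the
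irreducible summands of the representation of $O(V)$ induced by $E$.

(B) A morphism between smooth admissible Fr\'echet representations of finite
length and moderate growth has a closed image. Each such representation has a
continuous norm with $\|g\xi\|\le C\|g\|^C\|\xi\|$. These statements follow
from the Casselman--Wallach theorem and the subrepresentation theorem
(Chap.~11 in~\cite{Wa}; see also~\cite{BK}).

A linear map between spaces of distributions is called \emph{bounded} below if
it takes equicontinuous sets into equicontinuous sets.

\section{The denseness theorems}

{\bf Theorem 1.}
{\it Smooth covariant functions are weakly dense in the covariant distributions
on $X$.}

The proof uses Harish-Chandra's method of descent. The set $T=0$ is handled by
a lemma.

\medskip
{\bf Lemma 2.}
{\it If $\xi\in\Theta_E$ and $T_{jl}\xi=0$ for all $j,l$, then $\xi=0$.}

{\bf Proof.}
First let $n\ge2$ and $d\ge3$, and suppose that nonzero such vectors exist. The
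center of $U(\mathfrak{sp}_{2n})$ acts on them through the Harish-Chandra
homomorphism into the center of $U(\mathfrak{gl}_n)$, and the latter is a
finite module over the image. By~(A), we can therefore choose $\xi$ to be an
eigenvector of the generator of dilations. Each $\square_{jl}$ lowers the
eigenvalue by~2, while the norm in~(B) bounds the real parts of all
eigenvalues. Hence the $\square_{jl}$, as well as the $T_{jl}$, act locally
nilpotently on $U(\mathfrak{sp}_{2n})\xi$. Because they generate the Lie
algebra, this cyclic module is integrable and hence finite-dimensional. Its
lowest weight vector generates a $K$-type whose highest weight has only
nonpositive entries.

On the other hand, with the appropriate identification of $U(n)$, the Fock
model shows that the $K$-finite vectors of $S(X)$ form the module
\[
{\det}^{(d-2)/2}\otimes S^\bullet(\C^n\otimes\C^{d-1})\otimes
S^\bullet(\C^{n*}).
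\]
By Pieri's rule, the first $n-1$ entries of any highest weight here are at
least $(d-2)/2>0$. This is a contradiction.

In the remaining cases, it suffices to show that $T_{11}\M_E$ is weakly dense
in $\M_E$. Let $d=2$. We can assume that $\dim E=1$. In light-cone coordinates,
covariance then means $(\mathsf N-m)u=0$, where
$\mathsf N=\sum_j(p_j^+\ptl/\ptl p_j^+-p_j^-\ptl/\ptl p_j^-)$. Write
$u=p_1^+u'$ with $u'\in S'$. Then $(\mathsf N+1-m)u'=\delta(p_1^+)\otimes r$.
Let $\mathsf N'$ be $\mathsf N$ without the term in $p_1^+$. Every nonzero
Euler operator is surjective on $S'$~\cite{Vo}, so $r=(\mathsf N'-m)r'$. Thus
$u'-\delta\otimes r'$ is a covariant quotient of $u$ by $p_1^+$. Dividing by
$p_1^-$ in the same way, we obtain $T_{11}\M_E=\M_E$.

Finally, let $n=1$ and $d\ge3$, and let $E$ be irreducible. For every $p\ne0$,
the vectors of $E$ fixed by the stabilizer of $p$ form a line if $E$ is a space
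of traceless symmetric tensors, and vanish otherwise. This follows from the
branching rule if $T(p)\ne0$ and from highest weight theory if $T(p)=0$. A
covariant $u$ is annihilated by the smooth sections of the bundle of stabilizer
algebras. Hence on $V\setminus\{0\}$, either $u=0$ or $u=Qv$, where $Q$ is the
harmonic covariant and $v$ is invariant.

By density, we can assume that $T$ is bounded on $\supp u$. On
$V\setminus\overline V_\mp$, we have $v=v^\pm(T)$, where $v^\pm$ have compact
support and coincide for $T>0$. Dividing both by $T$ gives an invariant
distribution $v'$ on $V\setminus\{0\}$. It has finite order and at most power
growth at the origin, so it extends to $V$. The extension can be made invariant
by Whitehead's lemma, applied to the derivatives of $\delta$ of bounded order
(cf.~\cite{Me},~\cite{Bo}). It is tempered by Lemma~1, and $u-TQv'$ is supported
at the origin. On covariants supported there, multiplication by $T$ is
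surjective, by complete reducibility and its injectivity on polynomials.
Lemma~2 is proved.

\medskip
{\bf Proof of Theorem 1.}
We use induction on $d$. A component of the set $T_{11}\ne0$ has the form
$G\times_H(\R_+\times V^{n-1})$, where $H$ is the stabilizer of a unit vector.
Covariant distributions on it correspond to $H$-covariant distributions on
$\R_+\times V^{n-1}$. If $H$ is compact, which is always so for $d=2$, the
smooth ones are dense by averaging. Otherwise, $H$ is the Lorentz group in
dimension $d-1$. It acts on $n-1$ vectors and fixes the remaining variables,
and denseness follows from the induction hypothesis after smoothing in those
variables.

Let $f\in C_c^\infty(X,E^*)$ be annihilated by all smooth covariant functions,
and let $\xi$ be its class in $\Theta_E$. By Lemma~1, we need only prove that
$\xi=0$. The preceding paragraph, combined with a partition of unity and
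substitutions in $O(n)$, shows that $\chi(T)\xi=0$ whenever
$0\notin\supp\chi$. Therefore, for $u\in\M_E$, the function
$b\mapsto(u,e^{i\tr bT}\xi)$ is a polynomial. Its degree is bounded uniformly
over the $u$ that are continuous in the norm in~(B), and these $u$ separate
points. Hence all monomials in the $T_{jl}$ of sufficiently high degree
annihilate $\xi$, and $\xi=0$ by Lemma~2. Theorem~1 is proved.

\medskip
We now introduce the generating functions. Fix integers $N_0>d(d-1)/4+1$ and
$\nu>N_0+d$. Let $\Delta$ be the leading principal minor of $T$ of order
$\min(n,d-1)$. For $n=d-1$, let $c=*(p_1\wedge\dots\wedge p_n)$ be the vector
product. It is timelike exactly when $T>0$. We put $\sigma=\sgn c^0$ on this
set and $\sigma=0$ elsewhere. For $n\ne d-1$, we put $\sigma=0$. Define
\[
h(p_1)=\sgn(p_1^0)(-T_{11})_+^{\nu-d/2},\qquad
h_0=1,\quad h_1=\Delta^\nu h,\quad h_2=\Delta^\nu\sigma .
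\]
All these functions are $G$-invariant. Put $\cH_j=\sum_{a\le j}\W h_a$. If
$\cH$ is any sum of modules $\W h_a$, we let $\M_E(\cH)$ be the weakly closed
span of the $\cL$-translates of $(\cH\otimes E)^G$. By Fourier inversion, this
space is stable under multiplication by $\chi(T)$,
$\chi\in C_c^\infty(\Sym)$.

\medskip
{\bf Theorem 2.}
{\it Let $u$ be a covariant distribution, and let $\chi\in C_c^\infty(\Sym)$.
Then $\chi(T)u\in\M_E(\cH_2)$, and consequently $\M_E=\M_E(\cH_2)$. If
$\supp\chi$ contains no matrix $T\ge0$, then $\chi(T)u\in\M_E(\cH_1)$. If $u$
is even, or if $n\le d-2$ and $T>0$ on $\supp\chi$, then
$\chi(T)u\in\M_E(\cH_0)$.}

{\bf Proof.}
By Theorem~1 and Lemma~1, we can assume that $u$ is smooth. In the even case,
we also average the approximating functions over $L_+/G$. Let $f$ be
annihilated by the space $\M_E(\cH_j)$ in question. We must show that
$(\chi(T)u,f)=0$.

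Disintegrate Lebesgue measure on $X$ into measures $\mu_T$ on the fibers of
$T$. Almost every fiber has ${\rm rank}\,T=\min(n,d)$, and by Witt's theorem it
is a single $O(V)$-orbit. It splits into $G$-orbits as follows.
\begin{itemize}
\item If $T>0$ and $n\le d-2$, there is one orbit.
\item If $T>0$ and $n=d-1$, there are two, distinguished by the sign of $h_2$.
\item If $T$ has a negative eigenvalue and $n\le d-1$, there are two,
distinguished by the sign of $h_1(pa)$ for a suitable rational $a$.
\item If $n\ge d$, there are four, distinguished by this sign and by the sign
of a $d\times d$ minor of $p$.
\end{itemize}
Under $L_+$, there is one orbit for $n<d$. For $n\ge d$, there are two,
distinguished by the minor.

The space $\M_E(\cH_j)$ contains $\psi(T)h_i(pa)Q(p)$ for $i\le j$,
$\psi\in C_c^\infty$, and all polynomial covariants $Q$. The minors can be
absorbed into $Q$. It follows that
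$\int_O(Q(p),f(p))\,d\mu_T=0$ for all $Q$ and all orbits $O$ in almost every
fiber over $\supp\chi$. In the even case, $O$ means an $L_+$-orbit.

The $SO(d,\C)$-orbit of $p\in O$ is closed, and its stabilizer is connected and
fixes $u(p)$. Thus $gp\mapsto gu(p)$ is a regular map on a closed orbit. It
extends to a polynomial and, after projection, to a polynomial covariant $Q$.
Since $u=Q$ on $O$, integration over the fibers gives $(\chi(T)u,f)=0$.
Theorem~2 is proved.

\medskip
{\bf Lemma 3.}
{\it There are finitely many $w_\alpha\in(\cH\otimes E)^G$ and bounded linear
maps $u\mapsto\hat u_\alpha\in\mathcal D'(K)$ such that}
\begin{equation}
u=\sum_\alpha\int_K\hat u_\alpha(k)\,kw_\alpha\,dk,\qquad u\in\M_E(\cH).
\label{repr}
\end{equation}

{\bf Proof.}
Let $\mathcal P\subset\cL$ be the minimal parabolic subgroup generated by the
$e^{i\tr b\square}$ and the upper triangular substitutions. Each $h_a$ is an
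eigenvector of these substitutions. The function $h$ is proportional to the
difference of the retarded and advanced fundamental solutions of
$\square_{11}^\nu$~\cite{Ri}, so $\square_{11}^\nu h=0$.

Next, $\square_{jl}\sigma=0$. Indeed, fix $p_2,\dots,p_n$ with a positive
definite Gram matrix (otherwise $\sigma=0$). Let $y^0,y^1$ be the coordinates
of $p_1$ in the Lorentzian plane orthogonal to them. Then
$2\sigma=\pm[\sgn(y^1+y^0)+\sgn(y^1-y^0)]$, and hence $\square_{11}\sigma=0$.
The other equations follow from $\sigma(pa)=\sgn(\det a)\sigma(p)$.

Because $\mathcal P$ acts locally finitely on $\W$, we conclude that
$(\cH\otimes E)^G$ is a union of finite-dimensional $\mathcal P$-modules. Take
one of them, with a basis $w_\alpha$. The functions $g\mapsto(gw_\alpha,f)$
define a morphism from $S(X,E^*)/\M_E(\cH)^\perp$ to a representation smoothly
induced from $\mathcal P$. The kernels of all such morphisms have zero
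intersection. By~(A), one of the morphisms is injective, and by~(B), its image
is closed. Restriction to $K$ identifies the image with a closed $K$-invariant
space of smooth vector functions on $K$. The $L^2$ projection onto it is
continuous in $C^\infty$, so the embedding has a continuous linear left
inverse. Transposition gives~\eqref{repr}. Lemma~3 is proved.

\section{The decomposition with a complex parameter}

Let $\mathfrak H_\pm$ be the set of complex symmetric matrices $Z$ with
$\pm{\rm Re}\,Z>0$, and put
\[
\rho(Z)=1+|Z|+|({\rm Re}\,Z)^{-1}|,\qquad
D_j(Z)=e^{-\tr ZT}\ptl_je^{\tr ZT}=\ptl_j+\sum_lZ_{jl}p_l .
\]
A holomorphic map from $\mathfrak H_\pm$ to a Banach space is \emph{moderate}
if its norm is $O(\rho^M)$ for some $M$. A holomorphic map $v$ to $S'$ is
moderate if the set of all $\rho(Z)^{-M}v(Z)$ is equicontinuous for some $M$.
Let $\N_\pm$ be the space of finite sums $\sum P_\alpha(D(Z))v_\alpha(Z)$ with
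polynomials $P_\alpha$ and moderate invariant $v_\alpha$. We regard
distributions as constant maps.

\medskip
{\bf Theorem 3.}
{\it For all $n$ and $d$, we have $\cH_1\subset\N_-$ and
$\cH_0+\W h_2\subset\N_+$. If $n\ge d-1$, then $\cH_2\subset\N_+$.}

We first show that such inclusions yield linear solution operators.

\medskip
{\bf Lemma 4.}
{\it Suppose that $\cH\subset\N_\pm$. Then there are linear maps
$\mathsf S_i(Z)$, $Z\in\mathfrak H_\pm$, from $\M_E(\cH)$ to the invariant
tempered distributions such that
\[
u=\sum_iQ_i(D(Z))\,\mathsf S_i(Z)u .
\]
The maps $Z\mapsto\mathsf S_i(Z)u$ are moderate, uniformly for $u$ in an
equicontinuous set.}

{\bf Proof.}
By projection, the elements in~\eqref{repr} can be written as
$w_\alpha=\sum_iQ_i(D(Z))v_{i\alpha}(Z)$. For $k\in K$, we have
$k^{-1}D(Z)k=\Lambda(k,Z)D(Z_k)$. Here $Z\mapsto Z_k$ is the usual fractional
linear action on the Siegel domain $\mathfrak H_\pm$, and the invertible
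$n\times n$ matrix $\Lambda$ is its automorphy factor. Therefore,
\[
kw_\alpha=\sum_iQ_i\bigl(\Lambda^{-1}D(Z)\bigr)\,kv_{i\alpha}(Z_k)
=\sum_iQ_i(D(Z))\,v_{i\alpha}(k,Z),
\]
where we have expanded $Q_i(\Lambda^{-1}\cdot)$ in the generators. The Cayley
transformation makes the action of $K$ linear. It shows that $\rho(Z_k)$ and
all $k$-derivatives of $Z_k$ and $\Lambda^{-1}$ are bounded by powers of
$\rho(Z)$. By the Cauchy inequalities, the invariant distributions
$v_{i\alpha}(k,Z)$ are smooth in $k$, and each $k$-derivative is moderate
uniformly in $k$. We put
$\mathsf S_i(Z)u=\sum_\alpha\int\hat u_\alpha(k)v_{i\alpha}(k,Z)\,dk$.
Lemma~4 is proved.

\medskip
{\bf Proof of Theorem 3.}
\emph{1. Adding variables.} Write $p=(p',p'')$, and let $g$ depend only on
$p'$. We show that if $\W g\subset\N_\pm$ in the variables $p'$, then the same
holds in all the variables. Let
$Z=\left(\begin{smallmatrix}Z'&Y\\Y^t&Z''\end{smallmatrix}\right)$. On
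distributions independent of $p''$, the operators $D'-Y(Z'')^{-1}D''$ act as
$D(\tilde Z)$, where $\tilde Z=Z'-Y(Z'')^{-1}Y^t$. This Schur complement lies
in the corresponding domain $\mathfrak H_\pm$, and $\rho(\tilde Z)$ is bounded
by a power of $\rho(Z)$. This covers the elements of $\W g$ of degree zero in
$p''$. The others follow by induction on the degree from
$p''=(Z'')^{-1}(D''-\ptl''-Y^tp')$.

With no variables $p'$, this gives $\cH_0\subset\N_\pm$. It remains to prove
that $\W h\subset\N_-$ for $n=1$ and that $\W h_1+\W h_2\subset\N_+$ for
$n=d-1$.

\emph{2. Iteration.} Let $\mathcal F$ be a class of moderate invariant maps.
Suppose that for each $F\in\mathcal F$ and each $l$,
\begin{equation}
p_lF=\sum_jD_jF_j+b,\qquad F_j\in\mathcal F,
\label{iter}
\end{equation}
where all polynomial multiples of the components of $b$ belong to $\N_\pm$.
Since $PD_jF_j=D_j(PF_j)-(\ptl_jP)F_j$, induction on the degree gives
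$PF\in\N_\pm$ for all polynomials $P(p)$. Since $\ptl=D-Zp$, we obtain
$\W F\subset\N_\pm$.

For $n=1$, take the functions $\sgn(p^0)\varphi(T)$, where $\varphi$ depends
moderately on $Z$ in a polynomially weighted $C^1$ space and vanishes for
$T\ge0$. For ${\rm Re}\,Z<0$, the function
$\psi(t)=-\int_0^\infty e^{Zs}\varphi(t+s)\,ds$ is in the same class and
satisfies $\psi'+Z\psi=\varphi$. This is~\eqref{iter} with $b=0$, so
$\W h\subset\N_-$.

\emph{3. The function $h_2$.} From now on, $n=d-1$ and ${\rm Re}\,Z>0$. Let
$\mathsf H=(1+|T|^2)^MH^{N_0}(\Sym)$ be a weighted Sobolev space with $M$
large. Its elements are of class $C^1$. Each $\xi$-derivative of the matrix
$(i\xi+Z)^{-1}$, $\xi\in\Sym$, is bounded by a power of $\rho(Z)$. Hence
$R_Z=(\nabla+Z)^{-1}$ is a moderate family of bounded operators on
$\mathsf H^n$. Its convolution kernel is supported in the cone $T\ge0$, because
$(\zeta+Z)^{-1}$ is holomorphic and bounded for ${\rm Re}\,\zeta\ge0$.

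If $\varphi\in\mathsf H$ is supported in this cone, then $\sigma\varphi(T)$ is
of class $C^1$ on $X$. Let $(\varphi_j)$ be the result of applying $R_Z$ to the
column $(\delta_{jl}\varphi)_j$. The $\varphi_j$ are supported in the same cone,
and \eqref{chain} gives $\sum_jD_j(\sigma\varphi_j)=p_l\sigma\varphi$. Step~2
shows that $\W h_2\subset\N_+$.

By Lemma~4, every moderate map with values in a space $\M_E(\W h_2)$ has its
components in $\N_+$. The same is true of their polynomial multiples. Indeed,
$\cL$ normalizes $\W$, and so tensoring with an $E'$-valued polynomial
covariant takes $\M_E(\W h_2)$ into $\M_{E'\otimes E}(\W h_2)$.

\emph{4. The function $h_1$.} For a unit vector $e\in\R^n$, let
$\Pi_e=\{T:e^tTe<0\}$. Let $\mathcal A$ be the Banach space of functions
$F(T,e)$, $T\in\Pi_e$, that are odd and locally constant in $e$ and whose norms
in the restriction spaces $\mathsf H|_{\Pi_e}$ are bounded uniformly in $e$.
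The values of $R_Z\varphi$ on an open set that is stable under subtraction of
matrices $T\ge0$ depend only on the values of $\varphi$ there. Applying this to
the sets $\Pi_e$ and $\{T<T_1\}$, we see that $R_Z$ acts moderately on
$\mathcal A^n$.

Let $U$ be the set of $p$ whose span contains a timelike vector. For $p\in U$,
put $F^\sharp(p)=F(T(p),e)$, where $pe$ is future timelike, and put
$F^\sharp=0$ outside $U$. This is a well-defined invariant function. We have
$h_1=F^\sharp$ for
\[
F(T,e)=-\sgn\bigl((Te)_1\bigr)(\det T)^\nu(-T_{11})_+^{\nu-d/2}
\]
if $T$ has exactly one negative eigenvalue, and $F=0$ otherwise. On $\Pi_e$,
the factor $0$ or $\pm1$ can change only where $(-T_{11})_+\det T=0$. Hence
$F\in\mathcal A$ by the choice of $\nu$.

For any moderate $F$ with values in $\mathcal A$, define $F_j$ by $R_Z$ as in
step~3. The set $c=0$, where the $p_j$ are linearly dependent, has
codimension~2. It does not contribute to the first derivatives of locally
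bounded functions. Outside it, the boundary of $U$ is the smooth hypersurface
$\Gamma$ given by $\det T=0$, on which $T\ge0$ has rank $n-1$. The jump formula
gives
\begin{equation}
\sum_jD_jF_j^\sharp=p_lF^\sharp+\sum_jF_j^\sharp\,\ptl_j1_U,
\label{jump}
\end{equation}
where the boundary values are taken from $U$. The last sum is a tempered
measure, and it is moderate by~\eqref{jump}. In view of steps~2 and~3, it
remains to prove that
\begin{equation}
F^\sharp\,\ptl_j1_U\in\M_{\C^d}(\W h_2)\quad\text{for all }F\in\mathcal A.
\label{flux}
\end{equation}

By a partition of unity and dominated convergence, we can localize in $T$ near
a matrix $T_0\ge0$ of rank $n-1$. There, let $\lambda(T)$ be the lowest
eigenvalue, let $e(T)$ be a smooth unit eigenvector for it, and put $q=pe(T)$.
Then $U=\{\lambda<0\}$ and $\ptl_j\lambda=e_jq$. Thus
\[
F^\sharp\,\ptl_j1_U=-F(T,e(T))\,e_j\,\sgn(q^0)\,q\,\delta(\lambda)
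\]
on $\Gamma$. The vectors $q$ and $c$ lie in the Lorentzian plane orthogonal to
all $pe'$ with $e'\perp e$. In this plane, $c=\pm a(T)\,{*q}$, where $a(T)^2$
is the product of the other eigenvalues of $2T$ and $a>0$. A null vector in the
plane satisfies $*q=\pm q$, so $\sgn(q^0)q=\sgn(c^0)c/a$ on $\Gamma$. The
localized measure therefore equals $\psi(T)\sgn(c^0)\,c\,\delta(\lambda)$ with
$\psi$ continuous and compactly supported.

This measure is the limit of $\psi(T)\delta_\varepsilon(\lambda)\,\sigma c$,
where $\delta_\varepsilon\ge0$ is an approximate identity supported in
$(\varepsilon,2\varepsilon)$. No mass accumulates at $c=0$. Indeed, the
light-cone components $q_\pm$ of $q$ are part of a coordinate system there, and
$\int_{|q|<r}|q|\,\delta_\varepsilon(-q_+q_-)\,dq\le Cr$. By Lemma~1, the
convergence holds in $S'$. The approximating functions are products of $c\,h_2$
with continuous compactly supported functions of $T$, which
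proves~\eqref{flux}. Theorem~3 is proved.

\section{The decomposition into polynomial covariants}

{\bf Theorem 4.}
{\it Let $d\ge2$, $n\ge1$, and $\beta\ge0$. A covariant functional $w$ of class
$S^{\prime\beta}$ on $X$ has the form~\eqref{main} with invariant
$v_i\in S^{\prime\beta}$ in each of the following cases:

{\rm(a)} $n=1$ or $n\ge d-1$;

{\rm(b)} $w$ is even;

{\rm(c)} the Fourier transform of $w$ is supported in $\overline V{}^{\,n}$.

\noindent If $2\le n\le d-2$, then there is a covariant functional of class
$S^{\prime\beta}$, with values in the vector representation, that has no such
decomposition.}

The last assertion is proved in Sec.~6. For the others, we need a lemma of the
Paley--Wiener type.

\medskip
{\bf Lemma 5.}
{\it Let $\cH\subset\N_\pm$, let $Z_0$ be real with $\pm Z_0>0$, and put
$t=\tr Z_0T$. Let $\chi\in C_c^\infty(\Sym)$ be supported in the half-space
$t>t_0$. Then for $u\in\M_E(\cH)$, we have $\chi(T)u=\sum_iQ_i(\ptl)v_i$ with
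invariant tempered $v_i$ that vanish for $t<t_0$ and depend linearly and
boundedly on $u$.}

{\bf Proof.}
Choose $\varepsilon>0$ such that $s=t-t_0-\varepsilon$ is nonnegative on
$\supp\chi$. Choose $\varphi\in C_c^\infty(-\varepsilon,\varepsilon)$ with
$\varphi(0)=1$, and let $\tilde\varphi$ be its Laplace transform. For $\eta>0$,
define the distributions
\begin{equation}
v_i=\frac1{2\pi i}\int_{{\rm Re}\,\tau=\eta}\tilde\varphi(\tau)\,e^{\tau s}\,
\mathsf S_i(\tau Z_0)\bigl[e^{-\tau s}\chi(T)u\bigr]\,d\tau .
\label{cont}
\end{equation}
They solve the equation, because $\ptl\,e^{\tau s}=e^{\tau s}D(\tau Z_0)$. By
Lemma~4, the value of the integrand on $f\in C_c^\infty$ is holomorphic in
$\tau$. For every $m$, it is bounded by
\[
C_m(1+|\tau|)^{-m}(1+\eta^{-1})^M e^{\varepsilon\eta}\,\mathsf q(e^{\eta s}f).
\]
Here the constants and the Schwartz seminorm $\mathsf q$ depend only on an
equicontinuous set containing $u$. Hence \eqref{cont} is independent of $\eta$.
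Letting $\eta\to\infty$, we find that $v_i=0$ for $s<-\varepsilon$.

Next, split $f$ by a dyadic partition of unity in $s$, and take $\eta=2^{-j}$
for the piece on which $1+|s|\sim2^j$. On that piece, $1+|p|^2\ge C^{-1}2^j$,
so the factor $2^{jM}$ is absorbed by the decrease of $f$. This bounds
$(v_i,f)$ by a Schwartz seminorm. Lemma~5 is proved.

\medskip
{\bf Proof of Theorem 4 in cases (a)--(c).}
Let $u$ be the Fourier transform of $w$. Choose a partition of unity
\[
1=\chi_0(T)+\sum_{j\ge0}\chi(4^{-j}T),\qquad
\chi_0\in C_c^\infty(\Sym),\quad\chi\in C_c^\infty(\Sym\setminus\{0\}).
\]
By Theorem~3, $\cH_2\subset\N_+$ if $n=d-1$, and $\cH_2=\cH_1\subset\N_-$
otherwise. Hence Theorem~2 and Lemma~5 give a tempered decomposition of
$\chi_0(T)u$.

To treat $\chi(T)u$, we split $\chi$ into finitely many functions $\chi'$, each
supported in a small neighborhood of a matrix $T_0\ne0$. If $T_0$ has a
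negative eigenvalue, then $\tr Z_0T_0>0$ for some $Z_0<0$. Also,
$\chi'(T)u\in\M_E(\cH_1)$ and $\cH_1\subset\N_-$.

If $T_0\ge0$, we take $Z_0=1$, and again $\tr Z_0T_0>0$. By Theorems~2 and~3,
$\chi'(T)u\in\M_E(\cH)$ with $\cH\subset\N_+$. Namely, $\cH=\cH_2$ if
$n\ge d-1$, and $\cH=\cH_0$ if $u$ is even or if $n=1<d-1$. In case~(c), we
have $\chi'(T)u=0$, because some diagonal entry of $T_0$ is positive.

Thus Lemma~5 applies to every $\chi'(T)u$ with $t_0>0$ and a cutoff equal to~1
on $\supp\chi'$. Together with Lemma~1, it gives linear maps $\mathsf K_i$,
with invariant values, such that
\[
\chi(T)u=\sum_iQ_i(\ptl)\mathsf K_iu,\qquad
\mathsf K_iu=0\ \text{ for }|p|<2\varepsilon,\qquad
|(\mathsf K_iu,f)|\le|u|_N\,\mathsf q_N(f).
\]
Here $N$ is arbitrary, $\mathsf q_N$ is a Schwartz seminorm, and $|u|_N$ is the
norm of $u$ on the $C^N$ functions supported in a fixed ball $|p|\le r$.

The distributions $u_j(p)=u(2^jp)$ satisfy the same hypotheses as $u$. The sums
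\begin{equation}
v_i(p)=\sum_{j\ge0}2^{j\deg Q_i}(\mathsf K_iu_j)(2^{-j}p)
\label{sum}
\end{equation}
are locally finite, and they decompose $(1-\chi_0(T))u$. This settles the case
$\beta=0$.

Let $\beta>0$ and $B>0$. For every $B'$, there is $N$ such that
$|u_j|_N\le C2^{Cj}\exp\bigl((2^jr/B')^{1/\beta}\bigr)$. The $j$th term
in~\eqref{sum} vanishes for $|p|<2^{j+1}\varepsilon$. Its value on $f$ is
therefore at most
\[
C2^{Cj}\exp\Bigl((2^jr/B')^{1/\beta}-\tfrac12(2^j\varepsilon/B)^{1/\beta}\Bigr)
\|f\|_{B,N'},
\]
with $C$ and $N'$ independent of $j$. For sufficiently large $B'$, these bounds
are summable. Hence $v_i\in S'_\beta$, as required.

\medskip
{\bf Remark.}
If $u$ is tempered, then $|u_j|_N\le C2^{Cj}$ for some $N$. In case~(a), the
same construction then gives tempered coefficients that depend linearly and
boundedly on $u\in\M_E$.

\section{The exceptional range}

Let $2\le n\le d-2$ and $E=\C^d$. By the first fundamental theorem of invariant
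theory, the vector covariants are generated by $x_1,\dots,x_n$. To finish the
proof of Theorem~4, we construct an invariant $\alpha\in S'_\beta$ such that
the equation
\begin{equation}
\sum_j\ptl_jv_j=p_n\alpha
\label{vec}
\end{equation}
has no invariant solution in $S'_\beta$. The idea is familiar from convexity
with respect to singular supports~\cite{Hor}: distant sources send
singularities along rays into one compact set.

\emph{1. Reduction to a scalar equation.} Write
\[
T=\begin{pmatrix}A&y\\y^t&t\end{pmatrix},\qquad
\Omega=\{T:A>0\},\qquad s=t-y^tA^{-1}y,
\]
where $A$ has order $n-1$. For $T(p)\in\Omega$, let $q$ be the component of
$p_n$ orthogonal to $p_1,\dots,p_{n-1}$. It lies in a Minkowski space of
dimension $d-n+1\ge3$, and $\langle q,q\rangle=2s$. On each of the sets
$X_\pm=\{A>0,\ q\notin\overline V_\mp\}$, the map $T$ is a submersion onto
$\Omega$ whose fibers are single $G$-orbits. This is where $n\le d-2$ is
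needed: it makes the one-sheeted hyperboloids connected.

An invariant distribution $v$ thus equals $v^\pm(T)$ on $X_\pm$, and
$[v]=v^+-v^-$ vanishes for $s>0$. The $p_l$ are linearly independent on
$X_\pm$. Hence \eqref{chain} and \eqref{vec} give
$\sum_j\nabla_{lj}[v_j]=\delta_{ln}[\alpha]$. By Cramer's rule, $z=[v_n]$
satisfies
\begin{equation}
\det(\nabla)z=\det(\nabla_A)[\alpha]\ \text{ in }\Omega,\qquad
z=0\ \text{ for }s>0.
\label{scal}
\end{equation}

\emph{2. The source.} For large integers $m$, consider the line $T_m(t)$ on
which $A=\diag(1,\dots,1,1/m)$ and $y=(0,\dots,0,1)^t$. On it, $s=t-m$. Let
$Y_m\subset\Omega$ be the closed tube of radius $m^{-3}$ about the segment
$-1\le t\le3m$. These tubes are disjoint.

Let $\alpha_m$ be the pullback to $X_+$ of
$(\ptl/\ptl A_{11})^{\mu_m}\delta(T-T_m(m/2))$. It is supported on a closed
orbit that misses $X_-$ and lies in $|p|^2\ge m$, and we extend it by zero. Put
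$\alpha=\sum_mb_m\alpha_m$. For $\beta=0$, we take $\mu_m=m$ and $b_m=1$. For
$\beta>0$, we take $\mu_m=0$ and choose $b_m\ge1$ below, subject to
\begin{equation}
\log b_m=o(L_m),\qquad L_m=m^{1/(2\beta)}.
\label{growth}
\end{equation}

We have $T_m(t)=a_m^t\diag(1,\dots,1,t/m-1)\,a_m$, where $a_m$ is upper
triangular with positive diagonal and $|a_m^{\pm1}|\le C\sqrt m$. The
corresponding substitutions preserve $X_\pm$ and take all the $Y_m$ into one
compact subset of $\Omega$. For $\beta>0$, they reduce the $\alpha_m$ to a
single orbit measure, which is tempered by Lemma~1. Thus \eqref{growth} implies
that $\alpha\in S'_\beta$.

\emph{3. Bounds on a solution.} Suppose that \eqref{vec} has an invariant
solution in $S'_\beta$. The matrices $T_m(0)$ converge to a nondegenerate
matrix of signature $(n-1,1)$. Over a small ball $O$ about it, the set
$T^{-1}(O)$ has two components, each fibered into orbits. Hence $v_n$ defines
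two distributions on $O$, and $z$ is their difference on the convex set
$O\cap\Omega$. Consequently, for a fixed small $\varepsilon>0$,
\begin{equation}
|(z,g)|\le C\|g\|_{C^N},\qquad\supp g\subset Y_m\cap\{|t|\le\varepsilon\},
\label{near}
\end{equation}
with $C$ and $N$ independent of $m$.

By means of the substitutions $a_m$, a test function supported in $Y_m$ is the
pushforward of test functions on $X_\pm$ supported in $|p|\le C\sqrt m$. For
$\beta>0$, after increasing $N$, we therefore also have
\begin{equation}
|(z,g)|\le Cm^{C_0N}e^{CL_m}\|g\|_{C^N},\qquad\supp g\subset Y_m,
\label{far}
\end{equation}
where $C_0$ depends only on $n$ and $d$.

\emph{4. The test functions.} For $\omega\ge1$,
\[
e^{-i\omega\tr A}\det(\nabla)\,e^{i\omega\tr A}
=(i\omega)^{n-1}\Bigl(\ptl_t+\sum_{r=1}^{n-1}\omega^{-r}\mathsf L_r\Bigr),
\]
where the $\mathsf L_r$ have constant coefficients and no constant term. Let
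$\varphi_0(A,y)$ be a fixed bump function, rescaled to the cross section of
$Y_m$ and equal to~1 near its center. Put
\[
\varphi_j=-\sum_r\int_0^t\mathsf L_r\varphi_{j-r}\,dt,\qquad
\varphi=\sum_{j<M}\omega^{-j}\varphi_j,
\]
with $\varphi_j=0$ for $j<0$. Then $\varphi=1$ near the axis of the tube, and
\[
\det(\nabla)(e^{i\omega\tr A}\varphi)=\omega^{n-1-M}e^{i\omega\tr A}\psi .
\]
On $Y_m$, the derivatives of $\varphi$ and $\psi$ of order at most $M+n$ are
bounded by a power of $m$ depending only on $M$.

Take $\zeta(t)$ supported in $[-\varepsilon,3m]$ and equal to~1 on
$[\varepsilon,2m]$, with derivatives bounded uniformly in $m$. We
test~\eqref{scal} on $\zeta e^{i\omega\tr A}\varphi$. The right-hand side has
absolute value $b_m\omega^{n-1+\mu_m}$. On the left, $z$ is applied to
\begin{equation}
\omega^{n-1-M}\zeta e^{i\omega\tr A}\psi
+\zeta'\det(\nabla_A)(e^{i\omega\tr A}\varphi).
\label{two}
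\end{equation}
The part of the second term with $t\ge2m$ lies in the region $s>0$ and
contributes nothing. The rest of that term is estimated by~\eqref{near}.

If $\beta=0$, fix $m>N$ and take $M$ greater than the order of $z$ near $Y_m$.
We obtain $\omega^m=O(\omega^N)$ as $\omega\to\infty$, which is impossible.

If $\beta>0$, we apply \eqref{far} to the first term in~\eqref{two}. For all
$M\ge N$ and $\omega\ge1$, this gives
\begin{equation}
b_m\le Cm^{C_M}\omega^N\bigl(1+\omega^{-M}e^{CL_m}\bigr).
\label{ineq}
\end{equation}
Here $C$ and $N$ are independent of $m$, $M$, and $\omega$, and the numbers
$C_M\ge1$ depend on neither the $b_m$ nor the solution. We can thus choose in
advance $M_m\to\infty$ so slowly that $C_{M_m}\log m\le L_m/M_m$, and put
$b_m=\exp(L_mM_m^{-1/3})$. Then \eqref{growth} holds. But \eqref{ineq} with
$M=M_m$ and $\omega=\exp(L_mM_m^{-1/2})$ gives $\log b_m=O(L_mM_m^{-1/2})$, a
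contradiction. Theorem~4 is proved.

\section{The case of tempered distributions}

{\bf Theorem 5.}
{\it For all $d\ge2$ and $n\ge1$, every covariant tempered distribution has the
form~\eqref{main} with invariant tempered $v_i$.}

{\bf Proof.}
By the remark in Sec.~5, we can assume that $2\le n\le d-2$. Then
$\M_E=\M_E(\cH_1)$. The components of the $w_\alpha$ in~\eqref{repr} are finite
sums of terms
\begin{equation}
P(p_2,\dots,p_n)\,g(p_1),
\label{term}
\end{equation}
where $P$ is a polynomial and $g$ is a component of a covariant tempered
distribution of one vector. The operators
$\mathsf Y_\theta=\cos\theta\,\ptl_1+i\sin\theta\,p_1$ are conjugate to
$\ptl_1$ by rotations in $Mp(2,\R)$. Conjugating the bounded linear solution
operator for $n=1$ by these rotations, we obtain
\begin{equation}
g=\sum_\gamma P_\gamma(\mathsf Y_\theta)\,g_\gamma(\theta),
\label{theta}
\end{equation}
with homogeneous polynomials $P_\gamma$ and with invariant tempered
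$g_\gamma(\theta)$ depending smoothly on $\theta\in S^1$.

For $k\in K$, write $\ptl^k=k^{-1}\ptl k=A\ptl+iA'p$, where $A$ and $A'$ are
real and $A+iA'\in U(n)$. Let $\tilde K$ be the set of
$(k,s,r,\theta)\in K\times S^{n-1}\times S^{n-1}\times S^1$ such that
\begin{equation}
\sum_js_j\ptl_j^k=r_1\mathsf Y_\theta+\sum_{j\ge2}r_j\ptl_j,
\label{inc}
\end{equation}
that is, $s^t(A+iA')=(r_1e^{i\theta},r_2,\dots,r_n)$. This set is a bundle over
$S^{n-1}\times S^{n-1}\times S^1$ whose fiber is the connected double cover of
$U(n-1)$. It is therefore a compact connected analytic manifold. The projection
$\pi:\tilde K\to K$ is onto, because $s$ need only satisfy $n-1$ real linear
equations. The analytic function $\phi=r_1\det A'$ does not vanish identically
on $\tilde K$.

We claim that, after multiplication by a power of $\phi$, each
term~\eqref{term} becomes a sum of polynomials in $\ptl^k$ applied to invariant
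tempered distributions depending smoothly on the point of $\tilde K$. For
$P=1$, this follows from \eqref{theta} and~\eqref{inc}. The general case
follows by induction on $\deg P$, since $(\det A')p_j$ is a linear combination
of the $\ptl_l^k$ and $\ptl_l$ with analytic coefficients. Applying $k$ and
projecting, we find that for some $M$,
\[
\phi^M\,kw_\alpha=\sum_iQ_i(\ptl)v_{i\alpha},
\]
with invariant $v_{i\alpha}$ depending smoothly on the point of $\tilde K$.

By Glaeser's theorem~\cite{Gl}, pullback of smooth functions by a proper
analytic map with a dense set of regular points has a closed image. Since
$\pi^*$ is also injective, $\pi_*$ is surjective on distributions. By
\L ojasiewicz's theorem~\cite{Lo}, every distribution on $\tilde K$ is
divisible by the nonzero analytic function $\phi^M$. We can therefore write
$\hat u_\alpha=\pi_*(\phi^M\tilde u_\alpha)$. Then \eqref{repr}
gives~\eqref{mom} with
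$v_i=\sum_\alpha\int_{\tilde K}\tilde u_\alpha v_{i\alpha}$. Theorem~5 is
proved.

\section{Concluding remarks}

Consider fields on $S^\beta(\R^4)$ that transform under finite-dimensional
representations of $SL(2,\C)$. In the difference variables, their
$(n+1)$-point vacuum expectation values are covariant functionals of class
$S^{\prime\beta}$ satisfying the spectral condition. By Theorem~4(c), they all
decompose into polynomial covariants. No locality assumption is involved, and
$\beta=0$ allows arbitrary growth in momentum space. This extends the
decomposition of two-point functions in~\cite{So} to any number of points.

For $d=4$, a functional of type $(r,s)$ is even if $w(-x)=(-1)^{2r}w(x)$.
Theorem~4 shows that the only obstruction to~\eqref{main} in four dimensions
occurs for two vectors and for the part of $w$ with the opposite parity. For
several vectors, the coefficients $v_i$ are far from unique. We have not
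investigated whether they can be chosen to inherit the spectral condition or a
carrier cone of $w$.

\end{document}
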